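# Sharp thresholds for the recovery of long-run connectivity graphs from wavelet correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-frequency coupling of long-range dependent time series is summarized by the graph of their long-run correlations, or of their long-run partial correlations. We consider $p$ series of length $N$, possibly non-Gaussian and nonstationary, where $\log p$ may be as large as $N$ up to a logarithmic factor. For sparse graphs, we determine the smallest correlation that allows exact recovery and the smallest that allows almost full recovery, constants included. Above these thresholds, recovery is achieved by thresholding sample correlations of analytic wavelet coefficients, after debiasing in the partial case. Below them every procedure fails, even if the series are Gaussian and the memory parameters are known. The thresholds do not depend on the memory parameters. We also obtain simultaneous confidence intervals for the strengths of all connections.

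## 1. Introduction

A time series has long-range dependence (LRD) when its spectral density follows a power law near the zero frequency. When several such series are recorded together, each has its own memory parameter, and their coupling is described by the long-run covariance matrix [1]. The zero pattern of this matrix, or of its inverse, defines a connectivity graph. In applications such as functional magnetic resonance imaging, this graph is often the main object of the study.

Inference is well understood in fixed dimension. Fourier-based estimation is treated by Robinson [1]. Wavelet Whittle estimation is due to Moulines et al. [2] for one series, and to Achard and Gannaz [3, 4] for several. Gannaz [5], extending Roueff and Taqqu [6], proves that sample wavelet correlations are asymptotically normal. She then infers a brain network by testing 1275 pairs of regions, with a Bonferroni correction and a few hundred wavelet coefficients per region. A limit theorem in fixed dimension does not cover this regime. Nor does it say how strong a connection must be in order to be found.

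The closest work in high dimension is that of Baek, Düker and Pipiras [7]. They bound the error of thresholded and penalized local Whittle estimators, and they deduce consistent model selection. Their series are stationary, their bounds depend on the range of the memory parameters, and their conditions are sufficient ones. Zhai et al. [8, 9] develop simultaneous tests under LRD for another target, the contemporaneous covariance and precision matrices, under a condition corresponding to memory parameters below $1/4$. For short-range dependent series, sparse spectral precision matrices are estimated in [10, 11], and tests on large spectral matrices are proposed in [12, 13, 14]. To our knowledge, the exact threshold for recovering the graph has not been identified in this literature, even for Gaussian series without LRD.

This paper identifies it. Suppose that the short-range part of the spectral density has Hölder regularity $(\beta,L)$ at the origin, and put

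$$\tau_N(\kappa)=\left((2L)^{1/\beta}\,\frac{\pi(\beta+1)(2\beta+1)}{\beta^2}\,\frac{\kappa\log p}{N}\right)^{\beta/(2\beta+1)}. \tag{1}$$

For graphs with at most $p^\gamma$ edges, $0\le\gamma\le1$, we prove that the threshold for exact recovery is $\tau_N\big((\sqrt2+\sqrt\gamma)^2\big)$. The threshold for recovery with $o(p^\gamma)$ errors is $\tau_N(2-\gamma)$. Both statements hold for correlations and for partial correlations, and for every vector of memory parameters. The dimension may be nearly exponential in $N$ when the innovations are sub-Gaussian martingale differences, and polynomial when they only have moments of order four or more.

The two values of $\kappa$ are the counterparts of known boundaries for sparse Gaussian sequences [15, 16]. The constant in (1) comes from an optimal recovery problem of the kind studied in [17, 18]. Three arguments allow us to reach these benchmarks for time series.

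- A fractional wavelet matched to each series removes the memory, and the error on the memory parameter cancels at first order.
- A deviation inequality for quadratic forms of martingale differences gives the exact Gaussian constant far into the tails.
- A monotonicity property of spectral projections shows that no value of the memory parameters makes the problem easier.

Section 2 describes the model and the wavelet transform. Section 3 controls all the sample wavelet correlations simultaneously. The thresholds are established in Section 4 and illustrated in Section 5. The proofs are in the appendices.

## 2. The semiparametric high-dimensional long-range dependence framework

We observe $X(1),\dots,X(N)$ in $\mathbb R^p$. Limits are taken as $N\to\infty$ with $p=p_N\to\infty$. The process may change with $N$, but the constants $D,\beta,L,\bar L,K,q,B$ below are fixed. All convergences are uniform over the processes satisfying the assumptions.

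We write $|\cdot|$ for the Euclidean norm, and $|\cdot|_1$, $|\cdot|_\infty$ for entrywise norms. The operator norm is $\|\cdot\|_{\rm op}$, and $\|\cdot\|_r$ is the Schatten norm of order $r$. For a Hermitian matrix $A$ with positive diagonal, $\mathcal N(A)_{ab}=A_{ab}/\sqrt{A_{aa}A_{bb}}$.

Let $\mathbb LX(t)=X(t)-X(t-1)$, and let $D\ge1$ be a known integer.

**(M1)** The process $Y=\mathbb L^DX$ is centered and covariance stationary, with spectral density
$$f_{ab}(\lambda)=\frac1{2\pi}(1-e^{-i\lambda})^{D-d_a}(1-e^{i\lambda})^{D-d_b}\,g_{ab}(\lambda),\qquad d_1,\dots,d_p\in[-D,D].$$

**(M2)** There is a Hermitian matrix $\Omega$ with positive diagonal such that, for some $0<\beta\le2$ and $L>0$,
$$|g_{ab}(\lambda)-\Omega_{ab}|\le L\lambda^\beta\sqrt{\Omega_{aa}\Omega_{bb}},\qquad 0<\lambda\le\pi,\quad 1\le a,b\le p.$$

The memory parameters $d_a$ are unknown, and values above $1/2$ are allowed. The long-run covariance $\Omega$ may be complex, so the phases are unrestricted. Our estimators are invariant under rescaling of the components. We therefore assume that $\Omega_{aa}=1$, and write $R=\Omega$ for the long-run correlation matrix.

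*Remark 1.* Assumption (M2) is additive, as in [7]. It is implied by the product form $g=\Omega\circ f^S$ used in [3, 5]. The product form forces two series with $\Omega_{ab}=0$ to be uncorrelated at all lags, whereas (M2) allows short-range coupling between them. Our upper bounds apply to both models. Our lower bounds concern (M2).

### 2.1. Linear decomposition

**(M3)** $Y(t)=\sum_{u\in\mathbb Z}A(t-u)\epsilon(u)$, where the real $p\times p'$ matrices $A(u)$ are square summable and $p'$ is arbitrary. With $\mathcal F_t=\sigma(\epsilon(u),\,u\le t)$,
$$\mathbb E[\epsilon(t)\mid\mathcal F_{t-1}]=0,\qquad \mathbb E[\epsilon(t)\epsilon(t)^T\mid\mathcal F_{t-1}]=I.$$

**(M4)** One of the following holds, for all $t$ and all $z\in\mathbb R^{p'}$:

- (a) $\mathbb E[e^{\langle z,\epsilon(t)\rangle}\mid\mathcal F_{t-1}]\le e^{K^2|z|^2/2}$;
- (b) $\mathbb E[|\langle z,\epsilon(t)\rangle|^q\mid\mathcal F_{t-1}]\le K^q|z|^q$, where $q\ge4$.

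No independence is assumed, in time or between coordinates. We take $K$ large enough for standard Gaussian innovations to be admissible.

### 2.2. Connectivity graphs

We treat two cases together. In each of them we set
$$\rho=V^*RV,\qquad E=\{\{a,b\}:a\ne b,\ \rho_{ab}\ne0\}.$$

In the *marginal case*, $V=I$ and $\rho=R$. No further assumption is made, and $R$ may be singular.

In the *partial case*, $R$ is invertible, $\Theta=R^{-1}$ and $V=\Theta\operatorname{diag}(\Theta_{aa}^{-1/2})$. Then $\rho=\mathcal N(\Theta)$, and $-\rho_{ab}$ is the long-run partial correlation. In this case (M2) is only required with some constant $\bar L\ge L$, and we add the following assumption.

**(M5)** Each column of $\Theta$ has at most $k=k_N\ge2$ nonzero entries and has $\ell^1$ norm at most $B$, where $B\ge2$. Moreover,
$$|V^*(g(\lambda)-R)V|_\infty\le L\lambda^\beta,\qquad 0<\lambda\le\pi. \tag{2}$$

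Condition (2) is (M2) for the normalized residuals of the long-run regression of each series on the others. In the marginal case it is (M2) itself.

### 2.3. Wavelet representation

The wavelet is specified by its Fourier transform $\varphi$, and its scale by a bandwidth $h=h_N$.

**(W1)** The function $\varphi$ is real, infinitely differentiable and compactly supported in $(0,1)$, with $\int\varphi^2=1$.

**(W2)** $h\to0$, $Nh\ge N^c$ for some $c>0$, and $\log p\,(\log N)^3=o(Nh)$. Under (M4b), also $p^{8/q}\big(h+(Nh)^{-1}\big)\to0$.

Put $\varphi_h(\lambda)=\sqrt{2\pi/h}\,\varphi(\lambda/h)$ and $T=\lfloor N/\log N\rfloor$. For $d\in[-D,D]$, define
$$\psi_{h,d}(u)=\frac1{2\pi}\int_0^\pi\varphi_h(\lambda)(1-e^{-i\lambda})^{d-D}e^{iu\lambda}\,d\lambda,\qquad W_a(h,d)(t)=\sum_{|u|\le T}\psi_{h,d}(u)Y_a(t-u).$$
These are undecimated coefficients of an analytic fractional wavelet. Fractional wavelets are used for whitening in [19], and analytic ones for phase estimation in [4].

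The coefficients are observed at the $n=N-D-2T$ times $D+T<t\le N-T$. Summing over these times, we write $\langle U,U'\rangle_n=n^{-1}\sum_tU(t)\overline{U'(t)}$ and $\|U\|_n^2=\langle U,U\rangle_n$. Finally, let
$$\mathcal I_1=\int y^\beta\varphi^2(y)\,dy,\qquad \mathcal I_2=\int\varphi^4(y)\,dy,$$
$$m=\frac{Nh}{2\pi\mathcal I_2},\qquad \mu=L\mathcal I_1h^\beta,\qquad \delta=h^\beta+\sqrt{\frac{\log p}m}.$$
Here $m$ is an effective sample size, $\mu$ bounds the bias, and $\delta\to0$ is the overall rate.

## 3. Simultaneous deviations of sample wavelet correlations

Let $\hat d_a$ be the projection on $[-D,D]$ of $D-\log_2\big(\|W_a(2h,D)\|_n/\|W_a(h,D)\|_n\big)$. The sample wavelet covariances and correlations are
$$\hat\Sigma_{ab}=\big\langle W_a(h,\hat d_a),W_b(h,\hat d_b)\big\rangle_n,\qquad \hat R=\mathcal N(\hat\Sigma).$$
In the marginal case we set $\hat\rho=\hat R$.

In the partial case, we use the constrained $\ell^1$ estimator of [20] and debias it as in [21]. Let $\bar\delta=\delta^{3/4}k^{-1/4}$. Column $a$ of $\hat\Theta$ minimizes $|\theta|_1$ over $\theta\in\mathbb C^p$ subject to $|\hat R\theta-e_a|_\infty\le\bar\delta$. Then
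$$\tilde\Theta=\hat\Theta+\hat\Theta^*-\hat\Theta^*\hat R\hat\Theta,\qquad \hat\rho=\mathcal N(\tilde\Theta).$$
Whenever one of these quantities is undefined, we set $\hat\rho=I$.

**Theorem 1.** *Suppose that (M1)–(M4) and (W1)–(W2) hold. In the partial case, suppose also that (M5) holds and that $k\delta\to0$. There is an event $\mathcal A$ with $\mathbb P(\mathcal A)\to1$ such that, for every $\kappa\in[0,2]$ and $\eta>0$,*
$$\max_{a\ne b}\ \mathbb P\left(\mathcal A\cap\left\{\big||\hat\rho_{ab}|-|\rho_{ab}|\big|>(1+|\rho_{ab}|)\mu+\sqrt{\frac{(1-|\rho_{ab}|^2)\,\kappa\log p}m}+\eta\delta\right\}\right)=o(p^{-\kappa}).$$

The proof is given in Appendix C. Define the estimated graph
$$\hat E(\kappa,\eta)=\Big\{\{a,b\}:a\ne b,\ |\hat\rho_{ab}|>\mu+\sqrt{\kappa\log p/m}+\eta\delta\Big\}.$$

**Corollary 2.** *Under the conditions of Theorem 1, let $\eta>0$. With probability tending to one, $\hat E(2,\eta)\subset E$ and, for all $a\ne b$,*
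$$\big||\hat\rho_{ab}|-|\rho_{ab}|\big|\le(1+|\hat\rho_{ab}|)\mu+\sqrt{2(1-|\hat\rho_{ab}|^2)_+\log p/m}+\eta\delta.$$

This follows from a union bound with $\kappa=2$ and $\eta/2$. Replacing $|\rho_{ab}|$ by $|\hat\rho_{ab}|$ on the right-hand side costs $O(\delta^{3/2})$.

*Remark 2.* The asymptotic variances in [5] depend on the memory parameters. Here the critical values depend neither on these parameters nor on the law of the innovations. The bias is bounded explicitly, so the rate-optimal scale may be used.

## 4. Sharp thresholds for the recovery of the graph

Let $s=\lfloor p^\gamma\rfloor$. In either case, $\mathcal P(\tau,\gamma)$ denotes the set of laws satisfying the model assumptions of Section 2 with
$$|E|\le s,\qquad |\rho_{ab}|\ge\tau\ \text{ for all }\{a,b\}\in E.$$
The subset of Gaussian laws with a given memory vector $\mathbf d$ is denoted by $\mathcal P_{\mathbf d}(\tau,\gamma)$. Put
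$$\kappa_{\rm ex}=(\sqrt2+\sqrt\gamma)^2,\qquad \kappa_{\rm af}=2-\gamma.$$

We use the following growth condition.

**(G)** Under (M4a), $\log p=o\big(N/(\log N)^{3+3/(2\beta)}\big)$. Under (M4b), $p\le N^\varsigma$ for some $\varsigma<\frac q8\cdot\frac{\min(1,2\beta)}{2\beta+1}$. In the partial case, also $k\,\tau_N(1)\to0$.

**Theorem 3.** *Suppose that (G) holds. Let $\gamma\in[0,2)$ and $\eta>0$. There are a wavelet $\varphi$ and a constant $\eta'>0$ with the following properties.*

1. *Take $h=(\tau_N(\kappa_{\rm ex})/2L)^{1/\beta}$. If $\tau\ge(1+\eta)\tau_N(\kappa_{\rm ex})$, then*
$$\inf_{\mathbb P\in\mathcal P(\tau,\gamma)}\mathbb P\big(\hat E(2,\eta')=E\big)\to1.$$
2. *Take $h=(\tau_N(\kappa_{\rm af})/2L)^{1/\beta}$. If $\tau\ge(1+\eta)\tau_N(\kappa_{\rm af})$, then $|\hat E(2-\gamma,\eta')\,\triangle\,E|/s\to0$ in probability, uniformly over $\mathcal P(\tau,\gamma)$.*

The proof is given in Appendix D. The next theorem shows that neither threshold can be lowered.

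**Theorem 4.** *Suppose that $\log p=o(N)$. Let $\gamma\in[0,1]$ and $\eta\in(0,1)$, and let $\mathbf d=\mathbf d_N\in[-D,D]^p$ be arbitrary. In both the marginal and the partial case the following hold, where the suprema run over all estimators, including those that use $\mathbf d$.*

1. *If $\tau\le(1-\eta)\tau_N(\kappa_{\rm ex})$, then*
$$\sup_{\hat E}\ \inf_{\mathbb P\in\mathcal P_{\mathbf d}(\tau,\gamma)}\mathbb P(\hat E=E)\to0.$$
2. *If $\tau\le(1-\eta)\tau_N(\kappa_{\rm af})$, then*
$$\sup_{\hat E}\ \inf_{\mathbb P\in\mathcal P_{\mathbf d}(\tau,\gamma)}\mathbb P\big(|\hat E\,\triangle\,E|\le s/5\big)\to0.$$

The proof is given in Appendix E. It uses real matrices $\Omega$, so knowledge of the phases would not lower the thresholds either.

*Remark 3.* Under (M4a), the range of dimensions is optimal up to the logarithmic factor. Indeed, a problem can be embedded in a larger one by adjoining independent white noises. Theorem 4 therefore shows that no sequence $\tau\to0$ allows exact recovery when $\log p\ge cN$.

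*Remark 4.* Exact recovery does not require knowledge of $\gamma$. Take the union of the graphs $\hat E(2,\eta')$ over the bandwidths associated with a sufficiently fine finite grid of values of $\gamma$. By Corollary 2, none of these graphs contains a false edge, with probability tending to one. Since $\kappa_{\rm ex}$ is continuous in $\gamma$, Theorem 3 shows that one of them contains $E$.

*Remark 5.* With $h\asymp(\log p/N)^{1/(2\beta+1)}$, Proposition 7 below gives
$$|\hat R-R|_\infty=O_{\mathbb P}\big((\log p/N)^{\beta/(2\beta+1)}\big)$$
for all memory parameters. This rate is minimax, because an error smaller than $\tau/2$ yields exact recovery by thresholding.

## 5. Illustration

Let $Y_a=\mathbb L^{D-d_a}Z_a$, where $Z(t)=\sum_u\Phi(u)\epsilon(t-u)$. Suppose that the rows of $\Phi$ satisfy $\sum_u(1+|u|)|\Phi_a(u)|\le C$ and $|\sum_u\Phi_a(u)|=1$. Then $g$ is entrywise Lipschitz, so (M2) holds with $\beta=1$.

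This example includes unconnected series that are not independent. For instance, $Z_1=\epsilon_1$ and $Z_2=\epsilon_2+\mathbb L\epsilon_1$ give $g_{21}(\lambda)=1-e^{-i\lambda}$ and $R_{12}=0$.

For $\beta=1$, formula (1) becomes $\tau_N(\kappa)=(12\pi L\kappa\log p/N)^{1/3}$. Over the class (M2), the recording length needed for correlations of size $\tau$ is thus asymptotically $12\pi L\kappa\,\tau^{-3}\log p$, with $\kappa$ as follows.

| Number of edges | Almost full recovery | Exact recovery |
|---|---|---|
| $1$ | $2$ | $2$ |
| $\sqrt p$ | $3/2$ | $9/2$ |
| $p$ | $1$ | $3+2\sqrt2$ |

With $p$ edges, recovering the graph without any error takes a recording about 5.8 times as long as recovering almost all of it.

## Conclusion

We have determined the thresholds for exact and almost full recovery of sparse long-run correlation and partial correlation graphs. They are attained by wavelet correlations. Unknown memory, nonstationarity and non-Gaussian innovations leave them unchanged.

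The results are first-order asymptotic, and the procedure uses the regularity $(\beta,L)$ to bound the bias. For $\gamma>1$ we prove only the upper bound. Positive definiteness may then constrain the least favorable models, and we do not know whether the thresholds remain sharp.

## Appendix A. Deviations of quadratic forms

Throughout the appendices, $C$ denotes a constant independent of $N$. The standard inequalities used below are stated in Appendix F.

Write $\epsilon_t=\epsilon(t)$. Let $P_t$ be the projection of $\ell^2(\mathbb Z;\mathbb C^{p'})$ on its $t$-th block, and let $Q_{tu}=P_tQP_u$. An operator $Q$ is called *regular* if, for a fixed $C_0$ and all $t$,
$$\|Q\|_{\rm op}\le\frac{C_0}m,\quad \|Q\|_1\le C_0,\quad \|Q_{tt}\|_1\le\frac{C_0}N,\quad \|P_tQ\|_2+\|QP_t\|_2\le\frac{C_0}{\sqrt{mN}}. \tag{A.1}$$
Up to a change of $C_0$, regularity is preserved by adjoints, by complex conjugation, and by linear combinations whose coefficients have bounded $\ell^1$ norm. It implies $\|Q\|_r\le C_0m^{1/r-1}$.

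**Proposition 5.** *Suppose that (M3), (M4) and (W2) hold, and let $\eta>0$. For large $N$, uniformly over real symmetric regular $Q$ and over $1\le x\le3\log p$,*
$$\mathbb P\Big(\epsilon^TQ\epsilon-\operatorname{tr}Q>2\|Q\|_2\sqrt x+\eta\sqrt{x/m}\Big)\le Ce^{-x}+o(p^{-2}).$$

For Gaussian innovations the form has variance $2\|Q\|_2^2$, so the leading constant is the Gaussian one. The martingale decomposition used below is classical; see [22] for its use with independent variables.

*Proof.* The finite sections of $Q$ are regular and converge to $Q$ in trace norm, and $\mathbb E|\epsilon^TA\epsilon|\le\|A\|_1$ for symmetric $A$. We may therefore assume that $Q$ has finitely many nonzero blocks. It also suffices to prove the bound with $C\eta$ in place of $\eta$, for $\eta<1$ and a constant $C$ independent of $\eta$.

*Step 1. Decomposition.* Let $\Lambda$ be the strictly lower block triangular part of $Q$, and let $y=\Lambda\epsilon$. The block $y_t$ is $\mathcal F_{t-1}$-measurable. We have $\epsilon^TQ\epsilon-\operatorname{tr}Q=\Delta(Q)+M(Q)$, where
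$$\Delta(Q)=\sum_t\big(\epsilon_t^TQ_{tt}\epsilon_t-\operatorname{tr}Q_{tt}\big),\qquad M(Q)=2\sum_t\langle\epsilon_t,y_t\rangle$$
are sums of martingale differences.

Let $Q'=\Lambda^T\Lambda$, and let $\Lambda'$ be its strictly lower part. Then
$$|y|^2=\|\Lambda\|_2^2+\Delta(Q')+M(Q'),\qquad \|\Lambda\|_2^2\le\tfrac12\|Q\|_2^2\le C/m. \tag{A.2}$$
By (F1), $\|\Lambda\|_r\le Crm^{1/r-1}$ and $\|\Lambda'\|_r\le Cr\|\Lambda\|_{2r}^2\le Cr^3m^{1/r-2}$ for $r\ge2$. Taking $r=2$ and $r=\log m$ gives
$$\|\Lambda\|_{\rm op}\le\frac{C\log m}m,\qquad \|\Lambda'\|_{\rm op}\le\frac{C\log^3m}{m^2},\qquad \|\Lambda'\|_2\le Cm^{-3/2}. \tag{A.3}$$
Moreover,
$$\sum_t\|Q_{tt}\|_1\le C,\qquad \|Q'_{tt}\|_1=\|\Lambda P_t\|_2^2\le\frac C{mN},\qquad \sum_t\|Q'_{tt}\|_1\le\frac Cm. \tag{A.4}$$
Set $\sigma^2=\|Q\|_2^2+\eta^2/m$ and $\theta=\sqrt x/\sigma\le\sqrt{xm}/\eta$. By (W2), $m=o(N)$ and $x\log^3m=o(m)$.

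Steps 2 to 4 assume (M4a). Each probabilistic bound in them holds outside an event of probability at most $Ce^{-x}$.

*Step 2. Diagonal terms and predictable variation.* By diagonalization, $\epsilon_t^TQ_{tt}\epsilon_t$ is conditionally sub-exponential with norm at most $C\|Q_{tt}\|_1$, and likewise for $Q'$. By (F3), (A.1) and (A.4),
$$|\Delta(Q)|+m|\Delta(Q')|\le C\sqrt{x/N}=o\big(\sqrt{x/m}\big).$$

By (F2) and (A.3), $|\Lambda'\epsilon|^2\le w:=C(m^{-3}+xm^{-4}\log^6m)$. For every $u>0$, the variable $\exp\big(uM(Q')-2K^2u^2|\Lambda'\epsilon|^2\big)$ has mean at most one. With $u=\sqrt{x/w}$, Markov's inequality gives $M(Q')\le C\sqrt{xw}=o(1/m)$. Hence, by (A.2),
$$|y|^2\le\tfrac12\|Q\|_2^2+o(1/m). \tag{A.5}$$

*Step 3. Large blocks of $y$.* Put $v=\eta/(2\theta)$ and $Z=\sum_t|y_t|^2\,\mathbf 1\{|y_t|>v\}$. Take $u=cm^2/\log^2m$, with $c$ so small that $8K^2u\|\Lambda\|_{\rm op}^2\le1$. Let $\varpi=e^{-uv^2}$. Then $\varpi\to0$, because $uv^2\ge c\eta^4m/(4x\log^2m)$.

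Separating the cases $|y_t|\le v$ and $|y_t|>v$, we obtain
$$\exp\big(u|y_t|^2\mathbf 1\{|y_t|>v\}\big)\le1-\varpi+\varpi e^{2u|y_t|^2}.$$
Let $\mathcal S$ be a random set, independent of $\epsilon$, which contains each index independently with probability $\varpi$. Multiply the last inequality over $t$, and apply (F2) conditionally on $\mathcal S$:
$$\mathbb Ee^{uZ}\le\mathbb E\exp\Big(2u\sum_{t\in\mathcal S}|y_t|^2\Big)\le\prod_t\Big(1-\varpi+\varpi e^{4K^2u\|P_t\Lambda\|_2^2}\Big)\le\exp\big(C\varpi u\|\Lambda\|_2^2\big).$$
The last inequality uses $u\|P_t\Lambda\|_2^2\le Cm/N\to0$. Consequently,
$$Z\le C\varpi/m+x/u=o(1/m). \tag{A.6}$$

*Step 4. End of the proof under (M4a).* Taylor's formula for $|z|\le1$, and (M4a) for $|z|>1$, give
$$\log\mathbb E[e^{\langle z,\epsilon_t\rangle}\mid\mathcal F_{t-1}]\le\tfrac12|z|^2\big(1+C_K\min(|z|,1)\big).$$
Take $z=2\theta y_t$. Then $\exp\big(\theta M(Q)-2\theta^2[(1+C_K\eta)|y|^2+C_KZ]\big)$ has mean at most one. With (A.5) and (A.6), for large $N$,
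$$M(Q)\le x/\theta+(1+C_K\eta)\theta\sigma^2=(2+C_K\eta)\sigma\sqrt x\le2\|Q\|_2\sqrt x+C\eta\sqrt{x/m}.$$
Together with the bound on $\Delta(Q)$, this proves the result.

*Step 5. Proof under (M4b).* Let $e_N=(h+1/m)^{q/4}$, so that $e_N=o(p^{-2})$. Since $h+1/m\ge cN^{-1/2}$, we also have $x\le C\log N$.

By (F4), $\|\langle z,\epsilon\rangle\|_{L^q}\le C|z|$ for every deterministic $z$. Minkowski's inequality then gives $\big\||A\epsilon|\big\|_{L^q}\le C\|A\|_2$ for every matrix $A$. Thus $\xi_t=2\langle\epsilon_t,y_t\rangle$ satisfies $\|\xi_t\|_{L^q}\le C\|P_t\Lambda\|_2$, and the same holds with $\Lambda'$ in place of $\Lambda$. Applying (F4) again,
$$\|M(Q')\|_{L^q}\le Cm^{-3/2},\qquad \|\Delta(Q)\|_{L^{q/2}}+m\|\Delta(Q')\|_{L^{q/2}}\le CN^{-1/2}.$$
Hence $|\Delta(Q)|\le\eta/\sqrt m$ and $|y|^2\le\sigma^2/2$, outside an event of probability $O(e_N)$. Next, with constants depending on $\eta$,
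$$\mathbb P\Big(\max_t\theta\xi_t>\eta\Big)\le C\theta^q\sum_t\|P_t\Lambda\|_2^q\le Cx^{q/2}N^{1-q/2}\le C(x^2/N)^{q/4}=O(e_N).$$

For $u\le\eta$ we have $e^u\le1+u+e^\eta u^2/2$. Therefore $\exp\big(\sum_t\min(\theta\xi_t,\eta)-2e^\eta\theta^2|y|^2\big)$ has mean at most one. Outside an event of probability $e^{-x}+O(e_N)$, we get
$$M(Q)\le x/\theta+e^\eta\theta\sigma^2=(1+e^\eta)\sigma\sqrt x,$$
and we conclude as in Step 4. ∎

Apply the proposition to $\pm Q$ with $x=3\log p$. For any family of $O(p^2)$ real symmetric regular operators, with probability tending to one,
$$\max_Q|\epsilon^TQ\epsilon-\operatorname{tr}Q|\le C\sqrt{\log p/m}. \tag{A.7}$$

## Appendix B. Expression of wavelet covariances

### B.1. Filters and quadratic forms

Let $A_a(u)$ be row $a$ of $A(u)$, and put
$$\mathcal B_a(\lambda)=(1-e^{-i\lambda})^{d_a-D}\sum_uA_a(u)e^{-iu\lambda}.$$
Then $\mathcal B_a\mathcal B_b^*=g_{ab}$ and $|\mathcal B_a|\le C$ almost everywhere.

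A *normalized filter* is a row-vector function $\chi$ on $[-\pi,\pi]$ that vanishes outside $[0,2h]$ and satisfies $|\chi|\le Ch^{-1/2}$. Its output is
$$U^\chi(t)=\sum_u\check\chi(t-u)\epsilon_u,\qquad \check\chi(u)=\frac1{2\pi}\int\chi(\lambda)e^{iu\lambda}\,d\lambda.$$
Let $U_a$ be the output of $\varphi_h\mathcal B_a$, and set $S_{ab}=\langle U_a,U_b\rangle_n$.

**Lemma 6.**

1. *For normalized filters $\chi,\chi'$, the real and imaginary parts of $\langle U^\chi,U^{\chi'}\rangle_n$ are quadratic forms in $\epsilon$ with real symmetric regular operators. Its mean is $(2\pi)^{-1}\int\chi\chi'^*$.*
2. *If $H$ is Hermitian and $|H|_1\le C$, then $\operatorname{tr}(HS)=\epsilon^TQ\epsilon$, where $Q$ is real, symmetric and regular, and*
$$2\|Q\|_2^2\le\big(\operatorname{tr}(HRHR)+o(1)\big)/m.$$

*Proof.* Let $\mathcal U$ and $\mathcal U'$ map $\epsilon$ to the $n$ values of $U^\chi$ and of $U^{\chi'}$. By Parseval's identity,
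$$\|\mathcal U\|_{\rm op}\le Ch^{-1/2},\qquad \|\mathcal U\|_2^2\le Cn,\qquad \|\mathcal UP_t\|_2\le C,$$
and likewise for $\mathcal U'$. Hölder's inequality for Schatten norms shows that $n^{-1}\mathcal U'^*\mathcal U$ satisfies (A.1). Taking real and imaginary parts and symmetrizing proves the first assertion.

Now let $\mathcal U$ map $\epsilon$ to the $np$ values $U_a(t)$. Then $Q=(\mathbf Q+\overline{\mathbf Q})/2$, where $\mathbf Q=n^{-1}\mathcal U^*(I\otimes H)\mathcal U$. This operator is regular, by the first part and because $|H|_1\le C$. The filters vanish at negative frequencies, so $\mathcal U\mathcal U^T=0$ and $\mathbf Q\overline{\mathbf Q}=0$. Therefore
$$2\|Q\|_2^2=\operatorname{tr}\mathbf Q^2=\frac1n\sum_{|u|<n}\Big(1-\frac{|u|}n\Big)\operatorname{tr}\big(H\Gamma(u)H\Gamma(-u)\big),\qquad \Gamma(u)=\frac1{2\pi}\int\varphi_h^2\,g\,e^{iu\lambda}\,d\lambda.$$
Write $\Gamma(u)=\gamma_0(u)R+\Gamma^1(u)$, where $\gamma_0(u)=(2\pi)^{-1}\int\varphi_h^2e^{iu\lambda}d\lambda$. By Parseval's identity and (M2),
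$$\sum_u|\gamma_0(u)|^2=2\pi\mathcal I_2/h,\qquad \sum_u|\Gamma^1_{ab}(u)|^2\le Ch^{2\beta-1}.$$
Since $\operatorname{tr}(HRHR)\ge0$, the Cauchy–Schwarz inequality yields
$$2\|Q\|_2^2\le\frac{2\pi\mathcal I_2}{nh}\big(\operatorname{tr}(HRHR)+Ch^\beta\big).$$
It remains to use $n/N\to1$. ∎

### B.2. Effect of the estimated memory parameters

**Proposition 7.** *Suppose that (M1)–(M4) and (W1)–(W2) hold. On an event $\mathcal A$ with $\mathbb P(\mathcal A)\to1$, there is a complex diagonal matrix $\mathcal E$ such that*
$$|\mathcal E|_\infty+|S-R|_\infty\le C\delta,\qquad \big|\hat R-(I+\mathcal E)S(I+\mathcal E)^*\big|_\infty\le C\delta^2.$$

*Proof.* We let $\mathcal A$ be the intersection of the finitely many events used below.

*Step 1. Truncation of the filters.* Substitute $\lambda=hy$ and integrate by parts. For every $r$, uniformly in $d\in[-D,D]$,
$$|\psi_{h,d}(u)|\le C_rh^{1/2-2D}(1+h|u|)^{-r}.$$
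By (W2), $\sum_{|u|>T}\sup_d|\psi_{h,d}(u)|$ decreases faster than any power of $N$.

The variables $Y_a(t)$ have bounded variance. Under (M4a) they have bounded sub-Gaussian norm, and $\log p\le N$. Under (M4b), $p$ is at most polynomial in $N$. Let $W^\infty_a$ be defined as $W_a$, with the sum over all $u\in\mathbb Z$. In both cases, a union bound shows that for any fixed $r$, with probability tending to one,
$$\max_{a,t}\ \sup_d\ \big|W_a(h,d)(t)-W_a^\infty(h,d)(t)\big|\le N^{-r}.$$
The same holds at bandwidth $2h$. All normalizing factors below lie between $N^{-C}$ and $N^C$ in modulus, and $\delta^2\ge c/N$. We may thus work with $W^\infty$.

*Step 2. Memory parameters.* Let $\nu_a=D-d_a\in[0,2D]$. The sequence $h^{-\nu_a}W_a^\infty(h,D)$ is the output of the normalized filter $\varphi_h\,((1-e^{-i\lambda})/h)^{\nu_a}\mathcal B_a$. By Lemma 6, (A.7), (M2) and $\beta\le2$,
$$h^{-2\nu_a}\|W_a^\infty(h,D)\|_n^2=\int\varphi^2(y)\,y^{2\nu_a}\,dy+O(\delta),$$
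uniformly in $a$. The integral is bounded away from zero, and the same expansion holds with $2h$ in place of $h$. Hence $\zeta_a=\hat d_a-d_a$ satisfies $\max_a|\zeta_a|\le C\delta$.

*Step 3. Expansion.* Put
$$\ell(\lambda)=\log(1-e^{-i\lambda}),\qquad \bar\ell=\frac1{2\pi}\int\varphi_h^2\,\ell,\qquad \ell_0=\ell-\bar\ell.$$
On the support of $\varphi_h$ we have $|\ell_0|\le c_0$, for a constant $c_0\ge1$. Let $U_a^j$ be the output of $\varphi_h\ell_0^j\mathcal B_a$, so that $U^0_a=U_a$. Almost surely, for all $\zeta$ such that $d_a+\zeta\in[-D,D]$,
$$W_a^\infty(h,d_a+\zeta)=e^{\zeta\bar\ell}\sum_{j\ge0}\frac{\zeta^j}{j!}\,U_a^j.$$
The termwise expansion is valid because the filters applied to $Y_a$ have $\ell^1$ norms growing at most exponentially in $j$.

The variable $\sum_j(2c_0^2)^{-j}\|U_a^j\|_n^2$ is a regular quadratic form with bounded mean. By (A.7), it is bounded uniformly in $a$. The Cauchy–Schwarz inequality then gives
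$$\|U_a^0\|_n+\|U_a^1\|_n\le C,\qquad \Big\|\sum_{j\ge2}\zeta_a^jU_a^j/j!\Big\|_n\le C\delta^2.$$
Consequently,
$$\check\Sigma_{ab}:=e^{-\zeta_a\bar\ell}\;\overline{e^{-\zeta_b\bar\ell}}\;\hat\Sigma_{ab}=S_{ab}+\zeta_a\langle U_a^1,U_b^0\rangle_n+\zeta_b\langle U_a^0,U_b^1\rangle_n+O(\delta^2).$$

Since $\int\varphi_h^2\ell_0=0$, the mean of $\langle U_a^1,U_b^0\rangle_n$ equals $(2\pi)^{-1}\int\varphi_h^2\ell_0\,(g_{ab}-R_{ab})=O(h^\beta)$. By (A.7), both cross products are $O(\delta)$, and $S=R+O(\delta)$. Thus $\check\Sigma=S+O(\delta^2)$ entrywise. Finally, $\hat R=(I+\mathcal E)\check\Sigma(I+\mathcal E)^*$, where
$$1+\mathcal E_{aa}=e^{i\zeta_a\operatorname{Im}\bar\ell}\,\check\Sigma_{aa}^{-1/2}=1+O(\delta).\qquad∎$$

## Appendix C. Proof of Theorem 1

We work on the event $\mathcal A$ of Proposition 7, and remainders are entrywise. Put
$$\xi=V^*(S-R)V,\qquad \Xi_{ab}=\xi_{ab}-\tfrac12\rho_{ab}(\xi_{aa}+\xi_{bb}).$$
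In the partial case $\Theta_{aa}\ge1$. So in both cases the columns of $V$ have bounded $\ell^1$ norm, and $|\xi|_\infty\le C\delta$.

*Step 1. Linearization.* The moduli of the entries of $\mathcal N(A)$ are unchanged when $A$ is replaced by $\mathcal DA\mathcal D^*$, with $\mathcal D$ diagonal and invertible. In the marginal case, Proposition 7 therefore gives $|\hat\rho_{ab}|=|\mathcal N(\rho+\xi)_{ab}|+O(\delta^2)$.

Consider the partial case. Let $\Delta=\hat R-R$ and $F=\hat\Theta-\Theta$, and denote columns by subscripts. Since $k\delta\to0$, we have $\delta=o(\bar\delta)$ and $k\bar\delta^2=o(\delta)$. For large $N$, $B|\Delta|_\infty\le\bar\delta$. Then $\Theta_a$ is feasible, and $|\hat\Theta_a|_1\le|\Theta_a|_1\le B$. It follows that
$$|\hat RF_a|_\infty\le2\bar\delta,\qquad |RF_a|_\infty\le2\bar\delta,\qquad |F_a|_\infty\le2B\bar\delta.$$
The inequality $|\hat\Theta_a|_1\le|\Theta_a|_1$ also shows that at least half of $|F_a|_1$ is carried by the support of $\Theta_a$. Hence $|F_a|_1\le4kB\bar\delta$.

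Expanding the definition of $\tilde\Theta$,
$$\tilde\Theta=\Theta-\Theta\Delta\Theta-F^*\Delta\Theta-\Theta\Delta F-F^*\hat RF=\Theta-\Theta\Delta\Theta+O(k\bar\delta^2).$$
By Proposition 7, $\Delta=S-R+\mathcal ER+R\mathcal E^*+O(\delta^2)$. Therefore
$$\tilde\Theta=(I-\mathcal E)^*\big(\Theta-\Theta(S-R)\Theta\big)(I-\mathcal E)+o(\delta),$$
and $|\hat\rho_{ab}|=|\mathcal N(\rho-\xi)_{ab}|+o(\delta)$.

Since $\mathcal N(\rho\pm\xi)_{ab}=\rho_{ab}\pm\Xi_{ab}+O(\delta^2)$, we have in both cases
$$\big||\hat\rho_{ab}|-|\rho_{ab}|\big|\le|\Xi_{ab}|+o(\delta)\quad\text{on }\mathcal A. \tag{C.1}$$

*Step 2. Bias.* We have $\mathbb E\xi=(2\pi)^{-1}\int\varphi_h^2\,V^*(g-R)V$. By (2), $|\mathbb E\xi|_\infty\le\mu$. Hence $|\mathbb E\Xi_{ab}|\le(1+|\rho_{ab}|)\mu$.

*Step 3. Fluctuations.* Let $|\omega|=1$ and $\alpha=\operatorname{Re}(\omega\rho_{ab})$. Then $\operatorname{Re}(\omega\Xi_{ab})=\operatorname{tr}(H(S-R))$ with $H=VH_0V^*$. Here $H_0$ is supported on the coordinates $a,b$, where it equals
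$$\frac12\begin{pmatrix}-\alpha&\bar\omega\\ \omega&-\alpha\end{pmatrix}.$$
On these two coordinates, $H_0\rho$ has trace zero and determinant $-(1-\alpha^2)(1-|\rho_{ab}|^2)/4$. Thus
$$\operatorname{tr}(HRHR)=\operatorname{tr}(H_0\rho H_0\rho)=\tfrac12(1-\alpha^2)(1-|\rho_{ab}|^2)\le\tfrac12(1-|\rho_{ab}|^2).$$

Take $x=(\kappa+\eta_1)\log p$, with $0<\eta_1<1$. By Lemma 6 and Proposition 5, outside an event of probability $o(p^{-\kappa})$,
$$\operatorname{Re}\big(\omega(\Xi_{ab}-\mathbb E\Xi_{ab})\big)\le\sqrt{(1-|\rho_{ab}|^2)\,x/m}+2\eta_1\sqrt{x/m}.$$
Let $\omega$ range over the $J$-th roots of unity, and use $|z|\le\max_\omega\operatorname{Re}(\omega z)/\cos(\pi/J)$. Choose $J$ large and $\eta_1$ small, both depending only on $\eta$. The theorem follows from (C.1) and Step 2. ∎

## Appendix D. Proof of Theorem 3

Set $(\kappa_0,\kappa_1)=(2,\gamma)$ for part 1 and $(\kappa_0,\kappa_1)=(2-\gamma,0)$ for part 2. Let
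$$\kappa=(\sqrt{\kappa_0}+\sqrt{\kappa_1})^2,\qquad \tau_*=\tau_N(\kappa),\qquad h=(\tau_*/2L)^{1/\beta}.$$
Definition (1) is equivalent to
$$\kappa\log p=\frac N{2\pi}\int_0^\infty(\tau_*-2L\lambda^\beta)_+^2\,d\lambda=\frac{Nh\tau_*^2}{2\pi}\cdot\frac{2\beta^2}{(\beta+1)(2\beta+1)}. \tag{D.1}$$
In particular $\delta\asymp\tau_*$, and (G) implies the conditions of Theorem 1. Moreover,
$$2\mu+\sqrt{\frac{\kappa\log p}m}=\tau_*\left(\mathcal I_1+\sqrt{\frac{2\beta^2\,\mathcal I_2}{(\beta+1)(2\beta+1)}}\right).$$
For $\varphi^2(y)=\frac{\beta+1}\beta(1-y^\beta)$ on $(0,1)$, we have $\mathcal I_1=\frac1{2\beta+1}$ and $\mathcal I_2=\frac{2(\beta+1)}{2\beta+1}$. The bracket then equals one. By approximation in $L^4$, some $\varphi$ satisfying (W1) makes it smaller than $1+\eta/3$. Fix this $\varphi$, and choose $\eta'$ such that $2\eta'\delta\le\eta\tau_*/3$.

By Theorem 1, on $\mathcal A$, a given non-edge is selected with probability $o(p^{-\kappa_0})$. On $\mathcal A$ again, except with probability $o(p^{-\kappa_1})$, a given edge satisfies
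$$|\hat\rho_{ab}|\ge(1+\eta)\tau_*(1-\mu)-\mu-\sqrt{\kappa_1\log p/m}-\eta'\delta.$$
Since $\mu\to0$, the right-hand side exceeds $\mu+\sqrt{\kappa_0\log p/m}+\eta'\delta$ for large $N$, and the edge is selected. Hence
$$\mathbb E\big[\mathbf 1_{\mathcal A}\,|\hat E(\kappa_0,\eta')\,\triangle\,E|\big]=o(p^{2-\kappa_0})+o(s\,p^{-\kappa_1}).$$
This is $o(1)$ in part 1 and $o(s)$ in part 2. Markov's inequality concludes the proof. ∎

## Appendix E. Proof of Theorem 4

Let $\kappa$ stand for $\kappa_{\rm ex}$ or $\kappa_{\rm af}$. The classes shrink as $\tau$ increases. We may therefore assume that $\eta\le1/2$ and $\tau=(1-\eta)\tau_N(\kappa)$, so that $\tau\to0$.

### E.1. Least favorable processes

Put $L_1=(1-\eta)L$ and
$$g_0(\lambda)=\min(L_1|\lambda|^\beta,\tau/2),\qquad c(\lambda)=(\tau-2L_1|\lambda|^\beta)_+=\tau-2g_0(\lambda).$$
By (D.1), for large $N$,
$$z:=\frac N{2\pi}\int_0^\pi c^2=(1-\eta)^2\kappa\log p.$$

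Let $\mathcal M$ be a set of $s'=\min(s,\lfloor p/4\rfloor)$ disjoint pairs, with adjacency matrix $A_{\mathcal M}$. Let $G$ be a stationary Gaussian vector process with spectral density $(I+cA_{\mathcal M})/2\pi$. Let $F$ be an independent scalar Gaussian process with spectral density $g_0/2\pi$. Define
$$Y_a=\mathbb L^{D-d_a}(G_a+F),\qquad X(1)=\dots=X(D)=0.$$
Assumptions (M1), (M3) and (M4) hold, with
$$g=I+cA_{\mathcal M}+g_0\mathbf 1\mathbf 1^T,\qquad R=I+\tau A_{\mathcal M}.$$
Every entry of $g-R$ equals $\pm g_0$, so (M2) holds with the constant $L_1$.

The inverse $\Theta$ has the same graph $\mathcal M$, with $|\rho_{ab}|=\tau$ on the edges. The columns of $V$ have squared $\ell^1$ norm at most $(1+\tau)/(1-\tau)$. Thus (M5) also holds for large $N$. In both cases the law of $X$ belongs to $\mathcal P_{\mathbf d}(\tau,\gamma)$, and $E=\mathcal M$.

The law of $F$ does not depend on $\mathcal M$. It therefore suffices to consider randomized estimators based on the vectors $(\mathbb L^{D-d_a}G_a(t))_{D<t\le N}$. Let $\tilde G_a$ be the $a$-th of these vectors after whitening, so that $\tilde G_a$ is standard Gaussian.

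For $\theta\in[0,1]$, let $P_\theta^{ab}$ be the law of $(\tilde G_a,\tilde G_b)$ when the cross-spectral density of $(G_a,G_b)$ is $\theta c/2\pi$. We then say that the pair has *strength* $\theta$.

### E.2. The information carried by one pair

**Lemma 8.** *Let $\alpha=1/(1-\eta)\in(1,2]$. For large $N$, all $a\ne b$ and all $\theta,\theta'\in[0,1]$,*
$$\int\big(dP^{ab}_\theta/dP^{ab}_{\theta'}\big)^\alpha\,dP^{ab}_{\theta'}\le p^{(\alpha-1)(1-\eta/2)(\theta-\theta')^2\kappa}.$$

*Proof.* Let $\mathcal T\subset L^2(-\pi,\pi)$ be the span of $N-D$ consecutive exponentials. Under the spectral isometry, the cross-covariance of $(\tilde G_a,\tilde G_b)$ is $\theta$ times the compression of multiplication by $c$ between the spaces $(1-e^{-i\lambda})^{D-d_a}\mathcal T$ and $(1-e^{-i\lambda})^{D-d_b}\mathcal T$. The singular values $t_j$ of this compression lie in $[0,\tau]$.

Let $\Pi_\nu$ be the orthogonal projection on $|1-e^{-i\lambda}|^\nu\mathcal T$, and let $\Phi(\nu)=\operatorname{tr}(\Pi_\nu c^2)$. Unimodular factors commute with $c$, so $\sum_jt_j^2\le\Phi(D-d_b)$.

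We claim that $\Phi$ is nonincreasing on $[0,\infty)$. With $l(\lambda)=\log|1-e^{-i\lambda}|$, we have $\Pi_\nu'=(I-\Pi_\nu)\,l\,\Pi_\nu+\Pi_\nu\,l\,(I-\Pi_\nu)$. The kernel of $\Pi_\nu$ satisfies $\int|\Pi_\nu(\lambda,\lambda')|^2d\lambda'=\Pi_\nu(\lambda,\lambda)$. Hence
$$\Phi'(\nu)=\iint\big(l(\lambda)-l(\lambda')\big)\big(c^2(\lambda)-c^2(\lambda')\big)\,|\Pi_\nu(\lambda,\lambda')|^2\,d\lambda\,d\lambda'.$$
This is nonpositive, because $l$ increases with $|\lambda|$ while $c^2$ does not. Therefore, whatever the memory parameters,
$$\sum_jt_j^2\le\Phi(0)=\frac{N-D}{2\pi}\int_{-\pi}^\pi c^2\le2z.$$

After an orthogonal transformation that does not depend on $\theta$, the law $P_\theta^{ab}$ is a product of centered normal laws with variances $1\pm\theta t_j$. For two centered normal laws with variance ratio $1+y$, the logarithm of the integral in the statement equals
$$\frac{1-\alpha}2\log(1+y)-\frac12\log\big(1+(1-\alpha)y\big)=\frac{\alpha(\alpha-1)}4\,y^2\,(1+O(y)).$$
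Here $y=\pm(\theta-\theta')t_j(1+O(\tau))$. Summing gives at most $\alpha(\alpha-1)(\theta-\theta')^2z(1+O(\tau))$. Since $\alpha z=(1-\eta)\kappa\log p$, the lemma follows. ∎

**Lemma 9.** *Each of the following operations changes the law of the data by $o(1)$ in total variation.*

1. *Among $s'$ given disjoint pairs of strength one, a uniformly chosen pair is given strength $\theta$, where $(1-\theta)^2\kappa\le\gamma$.*
2. *Among at least $p/3$ given isolated vertices, a uniformly chosen pair is given strength $\theta$, where $\theta^2\kappa\le2$.*

*Proof.* In both cases the likelihood ratio is an average $J^{-1}\sum_e\mathcal L_e$ over $J$ candidate pairs, where $\mathcal L_e$ is the likelihood ratio of the pair $e$.

In the first case, the $\mathcal L_e$ are independent with mean one.

In the second case, the marginal laws do not depend on $\theta$. Hence $\mathcal L_{ab}$ has conditional mean one given $\tilde G_a$, and also given $\tilde G_b$. The sums $\sum_{a<b}(\mathcal L_{ab}-1)$ are thus martingale differences in $b$. Given $\tilde G_b$, the terms of each sum are independent and centered.

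Applying (F5) once in the first case and twice in the second,
$$\mathbb E\Big|J^{-1}\sum_e(\mathcal L_e-1)\Big|^\alpha\le CJ^{1-\alpha}\max_e\mathbb E\mathcal L_e^\alpha.$$
We have $J\asymp p^\gamma$ in the first case and $J\asymp p^2$ in the second. By Lemma 8 the bound tends to zero, except in the first case when $\gamma=0$. But then $\theta=1$ and the operation changes nothing. ∎

### E.3. Exact recovery

Let $\kappa=\kappa_{\rm ex}$ and $\theta=\sqrt2/(\sqrt2+\sqrt\gamma)$. Then $\theta^2\kappa=2$ and $(1-\theta)^2\kappa=\gamma$.

Fix an integer $r$. Draw uniformly an ordered list $e_1,\dots,e_{s'+r}$ of disjoint pairs, and let $\mathcal M=\{e_1,\dots,e_{s'}\}$. We compare two experiments, in which all unmentioned vertices are isolated.

- In the first, the pairs of $\mathcal M$ have strength one. This is a mixture of the laws of Section E.1.
- In the second, $e_1,\dots,e_{s'-1}$ have strength one and $e_{s'},\dots,e_{s'+r}$ have strength $\theta$.

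Condition on $\mathcal M$. We pass from the first experiment to the second by operation 1 of Lemma 9, followed by operation 2 repeated $r$ times, each time conditionally on the pairs already chosen. The joint laws of $(\mathcal M,\tilde G)$ therefore differ by $o(1)$ in total variation.

In the second experiment, condition on the data and on the unordered sets $\{e_1,\dots,e_{s'-1}\}$ and $\{e_{s'},\dots,e_{s'+r}\}$. The pair $e_{s'}$ is then uniform on the second set. So any estimator equals $\mathcal M$ with probability at most $1/(r+1)$.

In the first experiment, the probability of success is consequently at most $1/(r+1)+o(1)$. Since $r$ is arbitrary, part 1 follows.

### E.4. Almost full recovery

Let $\kappa=2-\gamma$, and let $\mathcal M=\{e_1,\dots,e_{s'}\}$ be drawn as above, with all strengths equal to one. An estimate containing more than $2s$ pairs makes more than $s$ errors. We may thus assume that $|\hat E|\le2s$.

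Given $e_2,\dots,e_{s'}$, the pair $e_1$ is uniform among $J\asymp p^2$ candidates. Let $\mathbb E_0$ refer to the model in which $e_1$ is absent. By Hölder's inequality and Lemma 8, the conditional probability that $e_1\in\hat E$ is
$$\frac1J\sum_e\mathbb E_0\big[\mathcal L_e\mathbf 1\{e\in\hat E\}\big]\le\Big(\max_e\mathbb E_0\mathcal L_e^\alpha\Big)^{1/\alpha}\Big(\frac{2s}J\Big)^{1-1/\alpha}\le Cp^{-(1-1/\alpha)\eta\kappa/2}\to0.$$
By exchangeability, $\mathbb E|\hat E\cap\mathcal M|=o(s')$.

For large $p$ we have $s'\ge2s/9$. The event $|\hat E\,\triangle\,\mathcal M|\le s/5$ then implies $|\hat E\cap\mathcal M|\ge s'/10$, which has probability $o(1)$. This proves part 2. ∎

## Appendix F. Technical inequalities

**(F1)** (Matsaev's theorem; see [23, Chapter III, §6].) If $\Lambda$ is a nilpotent matrix and $2\le r<\infty$, then $\|\Lambda\|_r\le Cr\|\Lambda+\Lambda^*\|_r$ with an absolute constant $C$. Passing to the block diagonal is a contraction in every Schatten norm. Hence the strictly lower block triangular part $\Lambda$ of a symmetric matrix $Q$ satisfies $\|\Lambda\|_r\le2Cr\|Q\|_r$.

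**(F2)** (Hsu, Kakade and Zhang [24].) Under (M4a), for any matrix $A$ and any $u\ge0$ with $4K^2u\|A\|_{\rm op}^2\le1$,
$$\mathbb Ee^{u|A\epsilon|^2}\le e^{2K^2u\|A\|_2^2}.$$
In particular, $|A\epsilon|^2\le2K^2\|A\|_2^2+4K^2x\|A\|_{\rm op}^2$ with probability at least $1-e^{-x}$.

Indeed, successive conditioning gives $\mathbb Ee^{\langle z,\epsilon\rangle}\le e^{K^2|z|^2/2}$ for the whole vector $\epsilon$. Take $z=\sqrt{2u}\,A^T\mathsf g$ with $\mathsf g$ standard Gaussian, and integrate over $\mathsf g$. This bounds $\mathbb Ee^{u|A\epsilon|^2}$ by $\det(I-2K^2uAA^T)^{-1/2}$.

**(F3)** (Bernstein's inequality.) If martingale differences $\xi_t$ have conditional sub-exponential norms at most $c_t$, with $c_t$ deterministic, then with probability at least $1-2e^{-x}$,
$$\Big|\sum_t\xi_t\Big|\le C\Big(\sqrt{x\textstyle\sum_tc_t^2}+x\max_tc_t\Big).$$

**(F4)** (Burkholder's and Minkowski's inequalities.) For martingale differences and $r\ge2$,
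$$\Big\|\sum_t\xi_t\Big\|_{L^r}^2\le C_r\sum_t\|\xi_t\|_{L^r}^2.$$

**(F5)** (von Bahr and Esseen [25].) For martingale differences and $1\le\alpha\le2$,
$$\mathbb E\Big|\sum_t\xi_t\Big|^\alpha\le2\sum_t\mathbb E|\xi_t|^\alpha.$$
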